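# The Secret Key–Private Key Capacity Region for Multiple Terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $m$ terminals that observe correlated sources and use public discussion to generate a secret key for all of them, together with a private key for a designated group, hidden from the terminals outside that group. The capacity region was known for $m=3$. We determine it in closed form, for every $m$ and every source, when one terminal is excluded from the group. The result holds with strong secrecy and a strong converse. When two or more terminals are excluded, we show that the joint entropies of the source no longer determine the region. We then derive matching inner and outer bounds for hypergraphical sources with any hierarchy of groups, and for linear sources with a designated pair.

## I. Introduction

Maurer [1] and Ahlswede and Csiszár [2] showed that two terminals can turn correlated observations into a secret key (SK) by public discussion. Csiszár and Narayan [3] found the SK-capacity for any number of terminals. They also found the capacity for a private key (PK), which must in addition be hidden from some of the cooperating terminals. When all terminals share the key, their formula reduces to a minimum over partitions [4]; the cases in which this remains true with helpers were recently classified in [5]. A connection with tree packing appears in [6], and a strong converse in [7]. Each of these results concerns one key.

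Ye and Narayan [8], [9] began the study of several keys generated from the same communication. In [9], three terminals generate a SK while two of them generate a PK hidden from the third. That paper gave inner and outer bounds for the (SK, PK)-capacity region, which agree under a condition on the source. Zhang, Lai, Liang and Wang [10] removed the condition by achieving the two remaining corner points of the outer bound. Related four-terminal models, with a helper or a wiretapper, are treated in [11], [12]. To our knowledge, the (SK, PK)-capacity region has not been determined for more than three terminals.

In this paper the number of terminals is arbitrary. Our main result, Theorem 2, gives the (SK, PK)-capacity region of every source when one terminal is excluded from the PK. Its case $m=3$ is the theorem of [9], [10]. Theorem 3 shows that this is as far as a formula in the joint entropies can go: none exists once two terminals are excluded.

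To go further we use an outer bound with auxiliary variables (Theorem 1) and an algebraic inner bound for linear sources (Theorem 4). Both allow a key for every subset of the terminals. They give exact regions in three more settings (Theorem 5), one of which is the (SK, 3-PK) problem posed in [9], for linear sources.

## II. Statement of Results

Let $\mathcal M=\{1,\dots,m\}$. A discrete memoryless multiple source (DMMS) is specified by finite-valued random variables (rvs) $X_1,\dots,X_m$, and terminal $i$ observes $n$ i.i.d. repetitions $X_i^n$. We write $X_B=(X_i:i\in B)$ and $[x]^+=\max\{x,0\}$. The public communication $\mathbf F$ is a finite sequence of transmissions, each a function of one terminal's observations and of the earlier transmissions.

Let $\mathcal G$ be a family of subsets of $\mathcal M$, called *groups*. Each group has at least two members, and $\mathcal M\in\mathcal G$. The key $K_G$ of group $G$ is a function of $X_{\mathcal M}^n$ with values in a finite set $\mathcal K_G$. Each $i\in G$ estimates it from $(X_i^n,\mathbf F)$. It must be hidden from $V_G=(\mathbf F,X^n_{G^c})$, and its security index is
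$$s_G=\log|\mathcal K_G|-H(K_G|V_G).$$

**Definition 1**: Nonnegative rates $(R_G)_{G\in\mathcal G}$ are *achievable* if, for every $\varepsilon>0$ and all large $n$, there is a scheme such that

- all estimates are correct with probability at least $1-\varepsilon$;
- $s_G\le n\varepsilon$ for all $G$;
- $\log|\mathcal K_G|\ge n(R_G-\varepsilon)$ for all $G$.

The achievable rates form the *capacity region*.

The (SK, PK) model is the case $\mathcal G=\{\mathcal M,A\}$ with $A\ne\mathcal M$. There we write $R_S=R_{\mathcal M}$, $R_P=R_A$ and $D=\mathcal M\setminus A$, and denote the region by $\mathcal C_{SP}$.

*Remark:* For $m=3$ this is equivalent to the definition in [9]. All the schemes below have strong secrecy, that is, $s_G\to0$. They use one noninteractive transmission per terminal.

**Definition 2**: A *labeled forest* is a finite rooted forest together with a function $J_v$ of $X_{\mathcal M}$ for each node $v$, a path $\pi_i$ descending from a root for each terminal $i$, and a nonempty set of nodes $N_G$ for each group $G$. Let $J_v^\uparrow$ be the tuple of labels of the proper ancestors of $v$. We require that

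- the labels on $\pi_i$ determine $X_i$;
- no node of $N_G$ is a proper ancestor of another;
- each $v\in N_G$ lies on $\pi_i$ for some $i\in G$, and $J_v^\uparrow$ is a function of $X_{G^c}$.

Let $\Delta_G\in[0,1]$ be the variational distance between the law of $(K_G,V_G)$ and the product of the uniform law with that of $V_G$.

**Theorem 1** (*Outer bound*): For every DMMS and every labeled forest, achievable rates satisfy
$$\sum_{G\in\mathcal G}(|N_G|-1)R_G\le\sum_vH(J_v|J_v^\uparrow)-H(X_{\mathcal M}).\tag{1}$$
This remains true if the first two conditions of Definition 1 are replaced by the condition that the error probability plus $\sum_G\Delta_G$ is at most a fixed constant less than 1.

Every converse in this paper is an instance of Theorem 1, and hence a strong converse.

The following instance serves for $\mathcal C_{SP}$. Let $\mathcal P$ be a partition of $\mathcal M$. Let $\mathcal Q$ be a partition of $A$ in which each block $C$ lies in a block $B(C)$ of $\mathcal P$. For $B\in\mathcal P$, let $J_B$ be a function of $X_D$ that determines $X_{B\cap D}$. Take the blocks $B$ as roots with labels $J_B$, and make each $C$ a child of $B(C)$ with label $X_C$. With $N_{\mathcal M}=\mathcal P$ and $N_A=\mathcal Q$, we get
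$$(|\mathcal P|-1)R_S+(|\mathcal Q|-1)R_P\le\sum_{B\in\mathcal P}H(J_B)+\sum_{C\in\mathcal Q}H(X_C|J_{B(C)})-H(X_{\mathcal M}).\tag{2}$$

Let $\mathcal R$ be the set of nonnegative pairs $(R_S,R_P)$ such that
$$(|\mathcal Q|-1)R_P+\sum_{C\in\mathcal Q}\big[R_S-I(X_C\wedge X_D)\big]^+\le\sum_{C\in\mathcal Q}H(X_C|X_D)-H(X_A|X_D)\tag{3}$$
for every partition $\mathcal Q$ of $A$, including $\mathcal Q=\{A\}$. Set
$$\sigma(D)=\min_{\mathcal P}\frac{\sum_{B\in\mathcal P}H(X_B)-H(X_D)}{|\mathcal P|-1},$$
where the minimum is over partitions of $D$ into at least two blocks, and set $\sigma(D)=\infty$ if $|D|=1$. For $|D|\ge 2$, this is the SK-capacity of the terminals in $D$ on their own [4].

**Theorem 2** (*Capacity region for an arbitrary source*): If $|D|=1$, then $\mathcal C_{SP}=\mathcal R$ for every $m\ge3$ and every DMMS. For arbitrary $D$, we have $\mathcal C_{SP}\subseteq\mathcal R$, and every pair in $\mathcal R$ with $R_S\le\sigma(D)$ is achievable.

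*Remarks:*

1. For three terminals observing $X,Y,Z$, with $X_D=Z$, (3) consists of $R_S\le I(Z\wedge X,Y)$ and
$$R_P+[R_S-I(X\wedge Z)]^++[R_S-I(Y\wedge Z)]^+\le I(X\wedge Y|Z).$$
Expanding the positive parts gives the region of [9], [10].

2. Every achievable pair has $R_S\le\sigma(\mathcal M)$. So Theorem 2 also determines all of $\mathcal C_{SP}$ whenever $\sigma(D)\ge\sigma(\mathcal M)$.

*Example 1:* Let $X_1,\dots,X_{m-1}$ be independent uniform bits, let $X_m$ be their sum modulo 2, and let $D=\{m\}$. A partition into $k\ge2$ blocks gives $kR_S+(k-1)R_P\le1$. Thus $\mathcal C_{SP}$ is the triangle
$$(m-1)R_S+(m-2)R_P\le1.$$

*Example 2:* Let $m=4$ and $D=\{4\}$. Each pair among terminals 1, 2, 3 shares one bit. Terminal 4 shares two bits with terminal 2 and two with terminal 3. All bits are independent and uniform. Then (3) reduces to
$$R_S+R_P\le2,\qquad R_S+2R_P\le3.$$
On the second face a PK bit costs two SK bits, a tradeoff that cannot occur with three terminals.

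**Theorem 3** (*No entropy formula when two terminals are excluded*): Whenever $|A|\ge2$ and $|D|\ge2$, there are two sources that have the same entropy $H(X_B)$ for every $B\subseteq\mathcal M$ but different regions $\mathcal C_{SP}$.

We therefore turn to sources with additional structure. A source is *linear* if $X_{\mathcal M}$ is uniform on a subspace $\Omega\subseteq\mathbb F^{d_1}\oplus\dots\oplus\mathbb F^{d_m}$, where $\mathbb F$ is a field with $q$ elements. Let $U_G$ consist of the vectors of $\Omega$ that vanish at all terminals outside $G$.

Let $\overline{\mathbb F}$ be the algebraic closure of $\mathbb F$. For $\lambda\in\overline{\mathbb F}^G$ and $u\in U_G$, let $\lambda*u$ have component $\lambda_iu_i$ at $i\in G$ and zero elsewhere. For a subspace $L\subseteq\overline{\mathbb F}^G$, let $L*U_G$ be the $\overline{\mathbb F}$-span of the vectors $\lambda*u$ with $\lambda\in L$ and $u\in U_G$. The all-ones vector is denoted by $\mathbf 1$.

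**Theorem 4** (*Inner bound for linear sources*): For a linear source and any $\mathcal G$, nonnegative rates are achievable if
$$\sum_G(\dim L_G-1)R_G\le\Big(\dim\sum_GL_G*U_G-\dim\Omega\Big)\log q\tag{4}$$
for all subspaces $L_G\subseteq\overline{\mathbb F}^G$ containing $\mathbf 1$. If, in addition, all $R_G/\log q$ are rational, these rates are attained at a finite observation length with no error and with every $s_G=0$.

A source is *hypergraphical* [4] if $X_i=(Y_e:e\ni i)$, where the $Y_e$ are independent rvs indexed by nonempty subsets $e\subseteq\mathcal M$. The family $\mathcal G$ is a *hierarchy* if any two groups are disjoint or nested. In a hierarchy, each $e$ lies in a smallest group $G(e)$. Partitions $\mathcal P_G$ of the groups are *compatible* if, whenever $G\subseteq G'$, each block of $\mathcal P_G$ lies in a block of $\mathcal P_{G'}$.

**Theorem 5** (*Capacity regions for structured sources*):

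(a) For a hypergraphical source and any hierarchy $\mathcal G$, the capacity region consists of the nonnegative rates satisfying
$$\sum_G(|\mathcal P_G|-1)R_G\le\sum_e(n_e-1)H(Y_e)\tag{5}$$
for all compatible partitions, where $n_e$ is the number of blocks of $\mathcal P_{G(e)}$ that meet $e$. In particular, this gives $\mathcal C_{SP}$ for every $m$ and every $A$.

(b) For a linear source, any $m$, and $|A|=2$, the region $\mathcal C_{SP}$ is given by the inequalities (2) with linear functions $J_B$.

(c) For a linear source with $m=3$, let $\mathcal G$ consist of $\mathcal M$ and all three pairs, and let $J$ be the maximal common function of $X_1,X_2,X_3$. The capacity region is given by the following inequalities, where $\{i,j,k\}=\mathcal M$ and $R_S=R_{\mathcal M}$:
$$\begin{aligned}
R_{ij}&\le I(X_i\wedge X_j|X_k),\\
R_{ij}+R_{ik}+[R_S-H(J)]^+&\le I(X_i\wedge X_j,X_k|J),\\
R_{12}+R_{13}+R_{23}+2[R_S-H(J)]^+&\le\textstyle\sum_iH(X_i|J)-H(X_{\mathcal M}|J).
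\end{aligned}\tag{6}$$

## III. Proofs

### A. Proof of Theorem 1

We use a quantity that public communication cannot increase, in the manner of [13]. Errors are then removed by a change of measure, a technique for which see [14].

In this subsection, $J_v$ inside an entropy stands for the sequence of its $n$ values. For a function $T$ of $X_{\mathcal M}^n$, put
$$\Psi(T)=\sum_vH(J_v|J_v^\uparrow,T)-H(X_{\mathcal M}^n|T),$$
and let $\Psi_0$ be its value for constant $T$.

**Lemma 1**: Give $X_{\mathcal M}^n$ any distribution supported on possible source sequences on which all estimates are correct. Then
$$\sum_G(|N_G|-1)H(K_G|V_G)\le\Psi_0.$$

*Proof:* The labels together determine $X_{\mathcal M}^n$, so the chain rule gives $\Psi(T)\ge0$. For another function $T'$ of $X_{\mathcal M}^n$,
$$\Psi(T)-\Psi(T,T')=\sum_vI(T'\wedge J_v|J_v^\uparrow,T)-H(T'|T).\tag{7}$$
Suppose that $T'$ is a function of $(X_i^n,T)$ and that $v\in\pi_i$. By the chain rule, the terms of the sum belonging to $v$ and the later nodes of $\pi_i$ add up to $H(T'|J_v^\uparrow,T)$. Taking $v$ to be the root shows that (7) is nonnegative. Applying this to each transmission gives $\Psi(\mathbf F)\le\Psi_0$.

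Next adjoin the keys to $\mathbf F$ one at a time, in order of nonincreasing group size. Let $T$ consist of $\mathbf F$ and the keys preceding $T'=K_G$. Each preceding group has a member outside $G$, so $T$ is a function of $V_G$.

For each $v\in N_G$, choose $i\in G$ with $v\in\pi_i$, and take the segment of $\pi_i$ starting at $v$. Extend one of these segments up to its root. The segments are disjoint, since no node of $N_G$ is a proper ancestor of another. The extended segment contributes $H(K_G|T)$ to the sum in (7). Each of the others contributes $H(K_G|J_v^\uparrow,T)\ge H(K_G|V_G)$. Hence
$$\Psi(T)-\Psi(T,K_G)\ge(|N_G|-1)H(K_G|V_G).$$
Sum over $G$ and use $\Psi\ge0$. ∎

Return to the i.i.d. law $P$. The right side $\Phi$ of (1) is the mean of the single-letter function
$$\phi(X_{\mathcal M})=\log P(X_{\mathcal M})-\sum_v\log P(J_v|J_v^\uparrow).$$
Suppose that $(R_G)$ violates (1). Choose $\eta,\delta>0$ so that the numbers $\rho_G=R_G-2\eta$ satisfy $\sum_G(|N_G|-1)\rho_G\ge\Phi+2\delta$.

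For any scheme, let $E$ be the event that all estimates are correct and $P(K_G|V_G)\le2^{-n\rho_G}$ for all $G$. Let $E'$ be its intersection with the event $\sum_{t=1}^n\phi(X_{\mathcal M,t})\le n(\Phi+\delta)$. If $P(E')>0$, put $\tilde P=P(\cdot|E')$ and $\ell=-\log P(E')$.

The divergence of $\tilde P$ from $P$ is $\ell$. Hence the conditional divergence for $K_G$ given $V_G$ is at most $\ell$, and
$$H_{\tilde P}(K_G|V_G)\ge\mathbb E_{\tilde P}[-\log P(K_G|V_G)]-\ell\ge n\rho_G-\ell.$$
Also $H_{\tilde P}(X_{\mathcal M}^n)=\mathbb E_{\tilde P}[-\log P(X_{\mathcal M}^n)]-\ell$, and each $H_{\tilde P}(J_v|J_v^\uparrow)$ is at most the corresponding cross-entropy with $P$. So $\Psi_0\le n(\Phi+\delta)+\ell$ under $\tilde P$. Lemma 1 now yields
$$\Big(1+\sum_G(|N_G|-1)\Big)\ell\ge n\delta.$$
Together with Hoeffding's inequality for $E\setminus E'$, this shows that $P(E)$ is exponentially small, uniformly over all schemes.

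We show that either criterion keeps $P(E)$ away from zero. Take $\varepsilon\le\eta$ and put $\xi_G=\log\big(|\mathcal K_G|P(K_G|V_G)\big)$. Then $E$ occurs whenever all estimates are correct and every $\xi_G\le n\eta$.

The mean of $\xi_G$ is $s_G$, and $P\{\xi_G\le-t\}\le2^{-t}$. So the mean of $[\xi_G]^+$ is at most $s_G+2$. Under Definition 1, Markov's inequality gives
$$P\{\xi_G>n\eta\}\le\frac{n\varepsilon+2}{n\eta}.$$
Thus $P(E)\ge1/2$ for small $\varepsilon$ and large $n$, a contradiction.

Finally, the set $\{\xi_G>n\eta\}$ has probability at most $2^{-n\eta}$ under the product law defining $\Delta_G$. Hence $P\{\xi_G>n\eta\}\le\Delta_G+2^{-n\eta}$. This bounds $P(E)$ away from zero under the relaxed criterion as well. ∎

### B. Proof of Theorem 2

Write $Z=X_D$.

*Converse.* Given $\mathcal Q$, let $\mathcal Q'$ consist of its blocks $C$ with $R_S>I(X_C\wedge Z)$. Let $\mathcal P$ consist of these blocks and one further block containing all other terminals. With $J_B=X_{B\cap D}$, (2) reads
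$$|\mathcal Q'|R_S+(|\mathcal Q|-1)R_P\le\sum_{C\in\mathcal Q'}H(X_C)+\sum_{C\in\mathcal Q\setminus\mathcal Q'}H(X_C|Z)-H(X_A|Z),$$
which is (3).

*Achievability.* The terminals in $A$ will recover the whole source, as in [3]. Their transmissions will help one another to decode $Z^n$ while revealing almost nothing about it, as in [10]. We find rates that do both by Dilworth truncation, a standard device used for a single key in [4]. Write $r(C)=\sum_{i\in C}r_i$.

**Lemma 2**: Let $f$ be a real function on the nonempty subsets of a finite set $N$, submodular on intersecting pairs. Suppose that $\sum_{C\in\mathcal Q}f(C)\ge c$ for every partition $\mathcal Q$ of $N$. Then some $r\in\mathbb R^N$ has $r(N)=c$ and $r(C)\le f(C)$ for all nonempty $C$.

*Proof:* Maximize $r(N)$ subject to the constraints $r(C)\le f(C)$. Every element then lies in a tight set. By submodularity, the union of two intersecting tight sets is tight. So the maximal tight sets partition $N$, and $r(N)\ge c$. Decrease one coordinate to obtain equality. ∎

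Let $(R_S,R_P)\in\mathcal R$ with $R_S\le\sigma(D)$. For $C\subseteq A$, put
$$f_1(C)=H(X_C|Z),\qquad f_2(C)=H(X_C)-R_S,\qquad f=\min\{f_1,f_2\}-R_P.$$
Both $f_1$ and $f_2$ are submodular. Submodularity of entropy, applied to $C\cup D$ and $C'$, also gives
$$f_1(C)+f_2(C')\ge f_1(C\cup C')+f_2(C\cap C').$$
Hence $f$ is submodular.

Condition (3) says exactly that $\sum_{C\in\mathcal Q}f(C)\ge H(X_A|Z)-R_P$. Lemma 2 therefore gives $(r_i)_{i\in A}$ with
$$r(A)=H(X_A|Z)-R_P,\qquad r(C)\le f(C)\quad(\emptyset\ne C\subseteq A).\tag{8}$$
Since $R_S\le\sigma(D)$, it also gives $(r_i)_{i\in D}$ with
$$r(D)=H(Z)-R_S,\qquad r(T)\le H(X_T)-R_S\quad(\emptyset\ne T\subseteq D).\tag{9}$$

For nonempty $C\subseteq A$ and any $T\subseteq D$, we have
$$r(C\cup T)\le H(X_{C\cup T})-R_S-R_P.$$
For empty $T$ this follows from $f\le f_2-R_P$. Otherwise it follows from $f\le f_1-R_P$, (9), and $H(X_C|Z)\le H(X_C|X_T)$. Equality holds for $C\cup T=\mathcal M$. Taking complements here and in (9) gives
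$$r(B)\ge H(X_B|X_{B^c})\quad(B\not\supseteq A),\qquad r(T)\ge H(X_T|X_{D\setminus T})\quad(T\subsetneq D).\tag{10}$$
In particular, all $r_i$ are nonnegative.

Fix $\delta>0$. Terminal $i$ transmits a random bin index of $X_i^n$ of rate $r_i+\delta$. For the analysis only, let $W$ be a further bin index, of rate $R_P+\delta$, of the observations of one terminal in $A$. It is not transmitted. By the random-binning form of the Slepian–Wolf theorem, we can fix the binning maps so that the following all hold with exponentially small error probability:

- each terminal in $A$ recovers $X_{\mathcal M}^n$, by the first part of (10);
- each terminal in $D$ recovers $Z^n$, by the second part of (10);
- $X_{\mathcal M}^n$ is recoverable from $(Z^n,\mathbf F,W)$, by (10) for the proper subsets of $A$ and by (8) for $A$ itself.

Put $\delta'=(m+3)\delta$. We claim that both of the events
$$\big\{P(Z^n|\mathbf F)>2^{-n(R_S-\delta')}\big\},\qquad\big\{P(X_A^n|\mathbf F,Z^n)>2^{-n(R_P-\delta')}\big\}\tag{11}$$
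have exponentially small probability.

In the first event, at most $2^{n(R_S-\delta')}$ values of $Z^n$ occur for each value of $\mathbf F$. The pair $(\mathbf F,W)$ takes $O(2^{n(H(X_{\mathcal M})-R_S+(m+1)\delta)})$ values. So the event contains only $O(2^{n(H(X_{\mathcal M})-2\delta)})$ source sequences that are correctly recovered from $(Z^n,\mathbf F,W)$. A set of this size has exponentially small probability.

For the second event, fix the value of $Z^n$. Then $\mathbf F$ takes $O(2^{n(r(A)+m\delta)})$ values, so the event contains $O(2^{n(H(X_A|Z)-3\delta)})$ values of $X_A^n$. Conditional typicality proves the claim.

We now use privacy amplification in the following form [15], [16]. If $\rho>\delta$ and $P\{P(U|V)>2^{-n\rho}\}$ is exponentially small, then some function of $U$ with $\lfloor2^{n(\rho-\delta)}\rfloor$ values is exponentially close, in variational distance, to being uniform and independent of $V$. Its security index then tends to zero, by continuity of entropy.

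Applied to (11), this gives a SK that is a function of $Z^n$ and a PK that is a function of $X_A^n$. Their rates are $R_S-\delta'-\delta$ and $R_P-\delta'-\delta$; a key is taken to be constant if its rate is not positive. The intended terminals recover both keys, and $\delta$ is arbitrary. ∎

### C. Proof of Theorem 3

The construction uses a familiar coincidence (see [17]): three pairwise shared bits have the same joint entropies as one common bit together with a parity triple.

Let $A=\{1,2\}$ and $D=\{3,4\}$. Let $a,b,c,u,v$ be independent uniform bits, with addition modulo 2. In both sources,
$$X_1=(a,b,c,u),\qquad X_2=(a,b,c,v).$$
The other observations are
$$\begin{aligned}
\text{Source I:}\quad&X_3=(a+u,\ b+v),&&X_4=(a+v,\ b+u+v);\\
\text{Source II:}\quad&X_3=(a,\ u+v),&&X_4=(b,\ c+u+v).
\end{aligned}$$
In both, $H(X_3)=H(X_4)=2$ and $H(X_1)=H(X_2)=H(X_3,X_4)=4$. Every other nonempty set of terminals has entropy 5.

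In Source I, terminal 1 announces $u$ and terminal 2 announces $v$. Every terminal then knows $(a,b)$. Since $X_D$ is equivalent to $(a,b,u,v)$, the bit $c$ is a perfect PK. So $(R_S,R_P)=(2,1)$ is achievable.

In Source II, $(a,b,c)$ is a function of $X_D$. Apply (2) with $\mathcal P=\{\{1,2\},\{3\},\{4\}\}$, with respective labels $(a,b,c)$, $X_3$, $X_4$, and with $\mathcal Q=\{\{1\},\{2\}\}$. This gives
$$2R_S+R_P\le(3+2+2)+(1+1)-5=4,$$
which excludes $(2,1)$.

For larger $A$ and $D$, give the additional terminals copies of $X_1$ and $X_3$, respectively, and place each copy in the same blocks as its original. ∎

### D. Proof of Theorem 4

For a linear space $\mathcal T$ of linear maps and a subspace $W$ of their domain, let $\mathcal T(W)$ be the span of all the images of $W$. We use the following theorem on noncommutative rank; see [18, Theorem 1.5] and the history given there.

**Lemma 3**: Let $\mathcal T$ be a linear space of linear maps $\Lambda\to\Gamma$ between finite-dimensional spaces over an infinite field. If $\dim\mathcal T(W)\ge\dim W$ for every subspace $W\subseteq\Lambda$, then there are $d\ge1$, maps $T_j\in\mathcal T$, and $d\times d$ matrices $M_j$ such that $\sum_jT_j\otimes M_j$ is injective.

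The cited statement is for $\dim\Lambda=\dim\Gamma$. The general case follows by adding $\dim\Gamma-\dim\Lambda$ coordinates to $\Lambda$, on which the maps are arbitrary.

The region (4) is closed under decreasing the rates, so it suffices to treat rational $R_G/\log q$. Replacing $\Omega$ by $\Omega^n$ multiplies the right side of (4) by $n$. We may therefore assume that each $k_G=R_G/\log q$ is an integer.

*Choice of key directions.* Work first over $\overline{\mathbb F}$, extending $\Omega$ and $U_G$ to that field. Put
$$\Lambda=\bigoplus_G\big(\overline{\mathbb F}^G/\langle\mathbf 1\rangle\big)^{k_G},\qquad\Gamma=\Big(\bigoplus_i\overline{\mathbb F}^{d_i}\Big)\Big/\Omega.$$
Each tuple $u$ of vectors $u_{G,s}\in U_G$, $1\le s\le k_G$, defines a map
$$T_u:(\lambda_{G,s})\longmapsto\sum_{G,s}\lambda_{G,s}*u_{G,s}\pmod\Omega.$$
These maps form a linear space $\mathcal T$.

Given a subspace $W\subseteq\Lambda$, let $L_G$ be spanned by $\mathbf 1$ and all the components $\lambda_{G,s}$ of elements of $W$. Then $\dim W\le\sum_Gk_G(\dim L_G-1)$. Taking one nonzero $u_{G,s}$ at a time shows that $\mathcal T(W)=(\sum_GL_G*U_G)/\Omega$. So (4) implies the hypothesis of Lemma 3.

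The space $\mathcal T$ is spanned by maps $T_u$ with $u$ defined over $\mathbb F$, so we may take the $T_j$ to be of this kind. The entries of the $M_j$ lie in a finite extension of $\mathbb F$. Viewing that extension as a vector space over $\mathbb F$, and multiplying $d$ by its degree, we obtain an injective map $\sum_jT_j\otimes M_j$ over $\mathbb F$ itself.

This map is a $d\times d$ array of blocks $T_{u^{ab}}$. For $\alpha=(G,s,b)$, put $G(\alpha)=G$ and $u_\alpha=(u^{ab}_{G,s})_{a=1}^d\in U_G^d$. There are $dk_G$ such vectors for group $G$. Injectivity says that, for $\lambda_\alpha\in\mathbb F^{G(\alpha)}$,
$$\sum_\alpha\lambda_\alpha*u_\alpha\in\Omega^d\quad\Longrightarrow\quad\text{every }\lambda_\alpha\text{ is a multiple of }\mathbf 1.\tag{12}$$

*The scheme.* Take observation length $d$, and let $u_{\alpha,i}$ be the component of $u_\alpha$ at terminal $i$. For fixed $i$, the vectors $u_{\alpha,i}$ with $i\in G(\alpha)$ are linearly independent. To see this, apply (12) with every $\lambda_\alpha$ supported on $\{i\}$, and recall that groups have at least two members.

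Terminal $i$ announces $X_i^d$ modulo the span of these vectors. By (12), the kernel of $\mathbf F$ on $\Omega^d$ is exactly the span of the $u_\alpha$, and these vectors are linearly independent. Fix a source sequence $\omega(\mathbf F)$ consistent with each value of $\mathbf F$. Then
$$X_{\mathcal M}^d=\omega(\mathbf F)+\sum_\alpha\kappa_\alpha u_\alpha,$$
where $(\kappa_\alpha)$ is uniform and independent of $\mathbf F$.

Set $K_G=(\kappa_\alpha:G(\alpha)=G)$. By the independence of the $u_{\alpha,i}$, terminal $i$ can solve for the keys of all groups containing it. The vectors $u_\alpha$ of group $G$ vanish outside $G$. So $V_G$ is a function of $\mathbf F$ and the other keys, and $s_G=0$. Repeating the scheme on successive blocks covers all large $n$. ∎

### E. Proof of Theorem 5

*Converses.* For (a), take as nodes the pairs $(G,B)$ with $B\in\mathcal P_G$. For $G\ne\mathcal M$, the parent of $(G,B)$ is $(G',B')$, where $G'$ is the smallest group properly containing $G$ and $B'\supseteq B$. Label $(G,B)$ by
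$$(Y_e:G(e)=G,\ e\cap B\ne\emptyset).$$
Let $\pi_i$ consist of the nodes with $i\in B$, and let $N_G$ consist of the nodes with first entry $G$. A proper ancestor of $(G,B)$ carries only rvs $Y_e$ with $e\not\subseteq G$, and these are known outside $G$. So this is a labeled forest, and (1) becomes (5).

The converse for (b) is (2).

For (c), the first line of (6) comes from a root labeled $X_k$ with children labeled $X_i$ and $X_j$. The other two lines say that, for each partition $\mathcal Q$ of $\mathcal M$ with $|\mathcal Q|\ge2$,
$$(|\mathcal Q|-1)[R_S-H(J)]^++\sum_{ij\text{ separated by }\mathcal Q}R_{ij}\le\sum_{C\in\mathcal Q}H(X_C|J)-H(X_{\mathcal M}|J).\tag{13}$$
Take one node labeled $X_C$ for each $C\in\mathcal Q$. If $R_S\ge H(J)$, make these nodes roots. Otherwise make them children of one root labeled $J$. Let $N_{\mathcal M}$ be the set of roots. For a separated pair let $N_{ij}$ consist of its two blocks, and for any other pair let it be the root of $\pi_i$. Then (1) gives (13).

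*Reduction to partitions.* For achievability, consider first a linear source. In (a) this means that, for now, each $Y_e$ is a uniform bit string. Take logarithms to base $q$, and fix rates in the claimed region. We verify (4).

Call a family $L=(L_G)$ *coherent* if $\mathbf 1\in L_{\mathcal M}$ and $L_{G'}|_G\subseteq L_G$ whenever $G\subseteq G'$. Replacing each $L_G$ by $\sum_{G'\supseteq G}L_{G'}|_G$ leaves the right side of (4) unchanged, because $U_G\subseteq U_{G'}$. It does not decrease the left side. So it suffices to check (4) at one coherent family that minimizes
$$g(L)=\dim\sum_GL_G*U_G-\sum_GR_G\dim L_G.$$
Coherent families are closed under componentwise sums and intersections. The function $g$ takes finitely many values and satisfies
$$g(L+L')+g(L\cap L')\le g(L)+g(L').$$
Hence there is a smallest coherent minimizer, which we call $L$.

The next argument adapts Hamidoune's method of atoms, in the linear form used in [19].

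**Lemma 4**: $L_{\mathcal M}$ is the space of vectors constant on the blocks of some partition of $\mathcal M$. In case (a), each $L_G$ has this form for a partition $\mathcal P_G$ of $G$.

*Proof:* Multiply vectors coordinatewise, restricting them to the smaller group when necessary. Call a vector a *unit* if it has no zero entry. A subspace containing $\mathbf 1$ is spanned by its units, since the field is infinite.

If $\lambda\in L_{\mathcal M}$ is a unit, then $\lambda^{-1}L$ is coherent and has the same dimensions and the same value of $g$ as $L$. It therefore equals $L$. It follows that $L_{\mathcal M}L_G\subseteq L_G$ for every $G$. In particular, $L_{\mathcal M}$ is an algebra containing $\mathbf 1$. By interpolation, such an algebra consists of all vectors constant on the classes of coordinates that it does not separate.

In case (a), every coherent family $L'$ satisfies
$$\dim\sum_GL'_G*U_G=\sum_eH(Y_e)\dim\big(L'_{G(e)}|_e\big).\tag{14}$$
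We show, by downward induction on $|G|$, that $L_GL_{G_1}\subseteq L_{G_1}$ for all groups $G_1\subseteq G$. Given a unit $\lambda\in L_G$, multiply these spaces $L_{G_1}$ by $\lambda^{-1}$ and leave the others unchanged.

To check coherence, we need only consider $G_1\subseteq G_2$ with $G_1\subseteq G$ and $G_2\not\subseteq G$. Then $G_2\supsetneq G$, because $\mathcal G$ is a hierarchy. The induction hypothesis gives $\lambda L_{G_2}|_G\subseteq L_G$, and hence $L_{G_2}|_{G_1}\subseteq\lambda^{-1}L_{G_1}$, as required.

By (14), the new family has the same value of $g$. It has the same dimensions, so it equals $L$. This completes the induction and shows that each $L_G$ is an algebra containing $\mathbf 1$. ∎

*Part (a).* Coherence makes the partitions $\mathcal P_G$ compatible. By (14), condition (4) at $L$ is then (5). This proves achievability for uniform bit strings.

For general $Y_e$, discard those of entropy zero and fix $\delta\in(0,1)$. Choose integers $N$ and $b_e$ with $(1-\delta)H(Y_e)\le b_e/N<H(Y_e)$. Without communicating, the members of $e$ hash $Y_e^{Nn}$ to $nb_e$ bits that are exponentially close to uniform. The terminals then apply the perfect scheme of Theorem 4 to successive blocks of these bits.

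Given its hash, $Y_e^{Nn}$ is independent of the other sequences and of all the hashes. So the original observations outside a group reveal no more about its key than their hashes do. The security indices therefore tend to zero, and the rates can be made arbitrarily close to $(1-\delta)R_G$.

*Part (b).* Let $A=\{1,2\}$, and let $\mathcal P$ be the partition for $L_{\mathcal M}$. Then $L_{\mathcal M}*\Omega=\bigoplus_{B\in\mathcal P}\Omega|_B$, which has dimension $\sum_BH(X_B)$. If $L_A=L_{\mathcal M}|_A$, then (4) is (2) with $J_B=X_{B\cap D}$ and with $\mathcal Q$ the restriction of $\mathcal P$ to $A$.

Otherwise $A$ lies in one block $B_0$, and $L_A=\overline{\mathbb F}^2$. Then $L_A*U_A=W_1\oplus W_2$, where $W_i$ is the projection of $U_A$ to terminal $i$. Let $J_{B_0}$ be $X_{B_0}$ modulo $W_1\oplus W_2$. It determines $X_{B_0\cap D}$. It is also a function of $X_D$, since it vanishes on the kernel $U_A$ of $X_D$. The block $B_0$ contributes to the dimension in (4) the amount
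$$\begin{aligned}
\dim\big(\Omega|_{B_0}+(W_1\oplus W_2)\big)&=H(J_{B_0})+\dim W_1+\dim W_2\\
&\ge H(J_{B_0})+H(X_1|J_{B_0})+H(X_2|J_{B_0}).
\end{aligned}$$
So (4) follows from (2), with $\mathcal Q=\{\{1\},\{2\}\}$ and $J_B=X_B$ for $B\ne B_0$.

*Part (c).* Again let $\mathcal P$ be the partition for $L_{\mathcal M}$. Call a pair *split* if $\dim L_{ij}=2$. Every pair separated by $\mathcal P$ is split. If no pair is split, the left side of (4) is zero.

If exactly one pair is split, say $\{1,2\}$, then $|\mathcal P|=1$. With $W_1,W_2$ as in (b), the right side of (4) is
$$\dim W_1+\dim W_2-\dim U_{12}=I(X_1\wedge X_2|X_3).$$
So (4) is the first line of (6).

Otherwise the split pairs are those separated by some partition $\mathcal Q$ that refines $\mathcal P$. Let $\Omega_0=U_{12}+U_{13}+U_{23}$. A function on $\Omega$ is known to all three terminals exactly when it is invariant under translation by $\Omega_0$. Thus $J$ is $X_{\mathcal M}$ modulo $\Omega_0$.

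If both pairs containing $i$ are split, then $\sum_GL_G*U_G$ contains $\Omega_0|_i=U_{ij}|_i+U_{ik}|_i$, placed at terminal $i$. It also contains $\Omega_0$. Hence it contains $\bigoplus_{C\in\mathcal Q}\Omega_0|_C$, which has dimension $\sum_CH(X_C|J)$.

Consider the linear map that evaluates $J$ separately at each of the three terminals. It vanishes on this last subspace, and maps $L_{\mathcal M}*\Omega$ onto a space of dimension $|\mathcal P|H(J)$. So the right side of (4) is at least
$$(|\mathcal P|-1)H(J)+\sum_{C\in\mathcal Q}H(X_C|J)-H(X_{\mathcal M}|J).$$
Since $|\mathcal P|\le|\mathcal Q|$, condition (4) follows from (13). ∎

## IV. Discussion

With one excluded terminal, the (SK, PK)-capacity region is given by (3) for every source and every number of terminals. With several excluded terminals, (3) remains exact at those SK-rates that they can attain among themselves. At higher rates they need help from the group, and whether this help can be given without exposing the PK depends on more than the joint entropies. The labels in Theorem 1 capture that dependence exactly for the sources of Theorem 5.

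Three questions are not settled here. The first is the region for a general source with $|D|\ge2$ and $R_S>\sigma(D)$. The second is the (SK, 3-PK)-capacity region of a general three-terminal source. The third is whether the inner bound of Theorem 4 is tight for every linear source and every family of groups.

## References

[1] U. M. Maurer, "Secret key agreement by public discussion from common information," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[2] R. Ahlswede and I. Csiszár, "Common randomness in information theory and cryptography, Part I: Secret sharing," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[3] I. Csiszár and P. Narayan, "Secrecy capacities for multiple terminals," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[4] C. Chan and L. Zheng, "Mutual dependence for secret key agreement," *Proc. CISS*, 2010. See also C. Chan, arXiv:0805.3200.

[5] M. Pathegama and S. Bhattacharya, "Tightness of the partition bound for multiterminal secret key capacity," arXiv:2611.29616, 2026.

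[6] S. Nitinawarat, C. Ye, A. Barg, P. Narayan and A. Reznik, "Secret key generation for a pairwise independent network model," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[7] H. Tyagi and S. Watanabe, "Converses for secret key agreement and secure computing," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[8] C. Ye and P. Narayan, "The private key capacity region for three terminals," *Proc. IEEE ISIT*, 2004; arXiv:cs/0511051.

[9] C. Ye and P. Narayan, "The secret key–private key capacity region for three terminals," *Proc. IEEE ISIT*, 2005; arXiv:cs/0511047.

[10] H. Zhang, L. Lai, Y. Liang and H. Wang, "The capacity region of the source-type model for secret key and private key generation," *IEEE Trans. Inf. Theory*, vol. 60, 2014; arXiv:1404.6471.

[11] H. Zhang, Y. Liang, L. Lai and S. Shamai, "Multi-key generation over a cellular model with a helper," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

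[12] P. Babaheidarian, S. Salimi and M. R. Aref, "A new secret key agreement scheme in a four-terminal network," arXiv:1103.5197, 2011.

[13] A. A. Gohari and V. Anantharam, "Information-theoretic key agreement of multiple terminals, Part I," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[14] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[15] C. H. Bennett, G. Brassard, C. Crépeau and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[16] R. Renner and S. Wolf, "Simple and tight bounds for information reconciliation and privacy amplification," *Proc. ASIACRYPT*, 2005.

[17] R. G. James and J. P. Crutchfield, "Multivariate dependence beyond Shannon information," *Entropy*, vol. 19, 2017.

[18] G. Ivanyos, Y. Qiao and K. V. Subrahmanyam, "Constructive non-commutative rank computation is in deterministic polynomial time," *Computational Complexity*, vol. 27, 2018; arXiv:1512.03531.

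[19] C. Bachoc, O. Serra and G. Zémor, "Revisiting Kneser's theorem for field extensions," *Combinatorica*, vol. 38, 2018.
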